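# Every diffeomorphism isotopic to the identity is a product of gradient flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazandjian, Mohsen and Pozzoli proved that gradient fields generate the Lie algebra of vector fields of a compact manifold, and asked whether their flows generate the group $\mathrm{Diff}_0(M)$. We prove that they do, for metrics of any signature, for sub-Riemannian structures, and on noncompact manifolds. On a closed Riemannian $n$-manifold, the number of flows needed is comparable to the fragmentation norm, with constants depending only on $n$. On $S^n$, with any metric, $160n+52$ flows suffice for every diffeomorphism isotopic to the identity, and linear growth in $n$ is necessary. We also lower the best known number of brackets in the Lie algebra theorem.

## 1. Introduction

Throughout, $M$ is a connected smooth manifold without boundary, of dimension $n\ge1$. The group $\mathrm{Diff}_0(M)$ consists of the diffeomorphisms joined to the identity by a compactly supported isotopy. For $U\subset M$ open, we regard $\mathrm{Diff}_0(U)$ as a subgroup of it.

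A *cometric* is a smooth symmetric bilinear form $G$ on $T^*M$, possibly degenerate. We view it as a map $T^*M\to TM$ and put $\nabla f=G\,df$. A nondegenerate metric $g$ corresponds to $G=g^{-1}$. A *gradient map* is a time-one flow $e^{\nabla f}$ with $f\in C_c^\infty(M)$. Let $\mathcal G$ be the group generated by the gradient maps, and let $\ell(\phi)$ be the least number of gradient maps whose product is $\phi$.

### Previous results

* Kazandjian, Mohsen and Pozzoli [KMP] treat closed $M$ and nondegenerate $g$. They prove that iterated brackets of gradients, of some unspecified bounded depth, span all vector fields. They deduce that $\mathcal G$ is dense in $\mathrm{Diff}_0(M)$, and ask whether the two groups are equal.
* Abdelgalil and Georgiou [AG1] prove that every vector field is a sum of $3N$ single brackets of gradients if $M$ immerses in $\mathbb R^N$. They extend the density theorem to sub-Riemannian structures. They also pose the problem of exact factorization into gradient flows, and that of uniform bounds on the number of factors.
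* In [AG2] they prove, for closed Riemannian $M$, that every element of $\mathrm{Diff}_0(M)$ is a finite product of optimal transport maps. The number of factors is bounded near the identity, and they leave open whether it is bounded on the whole group. Their factors are flows of *time-dependent* gradients, so this does not settle the question of [KMP].

### New results

**Theorem A.** *For any cometric, $\mathcal G=\mathrm{Diff}_0(M)$ if and only if $\mathcal G$ acts transitively on $M$. In particular, equality holds for every nondegenerate metric, of any signature, and for every bracket-generating sub-Riemannian structure.*

The last sentence follows from the first by the Chow–Rashevskii theorem. Theorem A is the exact group version of the main theorem of [KMP], and it answers their question.

A *ball* is an open subset diffeomorphic to $\mathbb R^n$. The *fragmentation norm* $\operatorname{frag}(\phi)$ is the least number of factors needed to write $\phi$, each lying in $\mathrm{Diff}_0(B)$ for some ball $B$.

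**Theorem B.** *Let $g$ be any Riemannian metric on $M$.*

1. *Every $\phi\in\mathrm{Diff}_0(M)$ satisfies $\ell(\phi)\le(80n+26)\operatorname{frag}(\phi)$.*
2. *If $M$ is closed, then also $\operatorname{frag}(\phi)\le(n^2+n+2)\,\ell(\phi)$.*
3. *For every ball $B$ there are $\phi\in\mathrm{Diff}_0(B)$, arbitrarily $C^\infty$-close to the identity, with $\ell(\phi)\ge n/2$.*

**Corollary C.** *For any Riemannian metric, $\ell_{\max}=\sup_{\mathrm{Diff}_0(M)}\ell$ is at least $n/2$, and:*

| $M$ | $\ell_{\max}$ |
|---|---|
| $\mathbb R^n$ | $\le 80n+26$ |
| $S^n$, $n\ge2$ | $\le160n+52$ |
| closed, $n$ odd | $\le(80n+26)(16n+28)$ |
| closed, $n\ne2,4$ | finite |
| closed orientable surface of positive genus | infinite |

Finally, we sharpen the Lie algebra statement itself.

**Theorem D.** *Let $M$ be closed and $g$ nondegenerate. There are fixed functions $f_1,\dots,f_{3n-1}$ such that every smooth vector field has the form*
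$$\nabla h_0+\sum_{i=1}^{3n-1}[\nabla f_i,\nabla h_i],\qquad h_i\in C^\infty(M).$$

This uses $3n$ terms. The count $3N$ of [AG1] is at least $3n+3$ on every closed manifold, and can be $6n-3$.

## 2. Tools

Diffeomorphism groups carry the $C^\infty_{\rm loc}$ topology. We use the following published results.

**(T1)** The group $\mathrm{Diff}_0(\mathbb R^n)$ is simple. For any open cover $\{U_j\}$ of $M$, the groups $\mathrm{Diff}_0(U_j)$ generate $\mathrm{Diff}_0(M)$ [Th, Ba].

**(T2)** Every element of $\mathrm{Diff}_0(\mathbb R^n)$ is a product of two commutators in that group [BIP, Theorem 1.18].

**(T3)** If the group generated by the flows of a family of complete vector fields $X$ is transitive, then the fields $\gamma_*X$, with $\gamma$ in the group, span every tangent space [Su].

**(T4)** A smooth tame map between tame Fréchet spaces is locally surjective if its derivative has a smooth tame family of right inverses [Ha, III.1.1.3]. If the inverses of a smooth tame family of linear isomorphisms are continuous and tame, they are smooth tame [Ha, II.3.1.1].

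On a closed manifold, composition, inversion of diffeomorphisms and differential operators are smooth tame [Ha, II.2]. So is $X\mapsto(e^{tX})_{|t|\le1}$. Indeed, the map from paths $\phi_t$ with $\phi_0=\mathrm{id}$ to their velocity fields is smooth tame. Its derivative has the smooth tame inverse $Y\mapsto T\phi_t\int_0^t\phi_s^*Y_s\,ds$, so the inverse function theorem [Ha, III.1.1.1] applies.

**(T5)** On a closed Riemannian manifold, the gradient of a Morse function can be $C^1$-approximated by smooth fields $X$ with the following property. There is a Morse function $\mu$, with critical values in $\{0,\dots,n\}$, whose critical points are the zeros of $X$, and $X\mu>0$ elsewhere [Sm, Theorems A and B].

We also use an identity from [AG1], which is valid for every cometric:
$$[\nabla f,\nabla(f^2a)]-[\nabla(f^2),\nabla(fa)]+\tfrac13[\nabla(f^3),\nabla a]=4a\,G(df,df)\,\nabla f.\tag{1}$$
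To check it, put $X=\nabla f$, $Y=\nabla a$, $q=Xf$ and $m=Xa=Yf$. The three terms on the left, with their signs, are
$$2(qa+fm)X+2fqY+f^2[X,Y],\qquad 2qaX-2fqY-2f^2[X,Y],\qquad f^2[X,Y]-2fmX.$$

## 3. Exact solvability on a small ball

Applying Nash–Moser away from the zero control is an idea used in [AC] and [AG2], and ellipticity is used in [KMP] and [AG2]. For autonomous gradient flows, the linearization is an integral along orbits rather than a differential operator. We integrate by parts twice along the orbits to obtain an elliptic operator plus a nonlocal term of lower order.

**Proposition 1.** *Let $G_1,\dots,G_k$ be cometrics, let $X_1,\dots,X_k$ be compactly supported vector fields, and let $p\in M$. Assume:*

*(i) $e^{X_i}(p)\ne p$ for all $i$;*

*(ii) for each $0\ne\xi\in T_p^*M$, the vectors $\xi(X_i)\,G_i\xi$ span $T_pM$.*

*Let $D$ be a sufficiently small closed coordinate ball centred at $p$. Then every smooth map $D\to M$ sufficiently close to the inclusion is the restriction of a map*
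$$\phi_k\cdots\phi_1,\qquad \phi_i=e^{-X_i}e^{X_i+G_i\,dh_i},\quad h_i\in C_c^\infty(M).$$

*Proof.* Fix $\rho\in C_c^\infty(M)$ equal to $1$ near $p$, and use $\rho h_i$ in place of $h_i$. All the flows are then supported in the interior of a fixed compact domain with smooth boundary. Passing to its double, we may assume that $M$ is closed. Fix an auxiliary Riemannian metric, with Sobolev norms $\|\cdot\|_s$ and connection Laplacian $\Delta$ on vector fields.

Let $\Phi(h)=\phi_k\cdots\phi_1$, for $h$ near $0$ in $C^\infty(M)^k$. This map is smooth tame, and $\Phi(0)=\mathrm{id}$.

**Step 1: the linearization.** Put
$$\psi_i=\phi_{i-1}\cdots\phi_1,\qquad Z_i=\psi_i^*\big(X_i+G_i\,d(\rho h_i)\big),\qquad Q_i=\psi_i^*G_i .$$
Variation of constants gives
$$(T\Phi(h))^{-1}\,\Phi'(h)\dot h=\sum_i\int_0^1(e^{tZ_i})^*(Q_i\,du_i)\,dt,\qquad u_i=(\rho\dot h_i)\circ\psi_i.\tag{2}$$

Choose an open set $V\ni p$ so small that (ii) holds at all points of $\overline V$, and so that, for $h$ near $0$,
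$$e^{Z_i}(V)\cap V=\varnothing,\qquad \rho=1\ \text{on }\psi_i(V).$$
Write $Q_i'=\mathcal L_{Z_i}Q_i$ and $Q_i''=\mathcal L_{Z_i}^2Q_i$. Dropping the index, the Leibniz rule gives
$$Q\,d(Z^2w)=\mathcal L_Z\big(Q\,d(Zw)-Q'dw\big)+Q''dw .$$

Take $u_i=Z_i^2w_i$, with $w_i$ supported in $V$. The Lie derivative integrates to boundary terms, and the term at $t=1$ vanishes on $V$. Hence, on $V$, the right side of (2) equals $P_hw+K_hw$, where
$$P_hw=-\sum_iQ_i\,d(Z_iw_i),\qquad K_hw=\sum_i\Big(Q_i'\,dw_i+\int_0^1(e^{tZ_i})^*(Q_i''\,dw_i)\,dt\Big).$$
By (ii), the second-order operator $P_0$ has surjective principal symbol over $V$. The operator $K_h$ is bounded from $H^{s+1}$ to $H^s$ for every integer $s\ge0$.

**Step 2: an invertible operator.** Choose $\chi\in C_c^\infty(V)$ with $0\le\chi\le1$ and $\chi=1$ near $p$. Set
$$A_h=P_h\chi P_0^*+(1-\chi)\Delta^2 .$$
The fourth-order operator $A_0$ has positive definite principal symbol. The operator $K_0\chi P_0^*:H^4\to L^2$ is compact. Their sum is therefore Fredholm of index zero.

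Let $(a_j)$ be a basis of the kernel of this sum. Smooth fields vanishing near $p$ are dense in $L^2$, so we can choose such fields $b_j$ forming a basis of a complement to its range. Put
$$R_hz=K_h\chi P_0^*z+\sum_j\langle z,a_j\rangle_{L^2}\,b_j,\qquad \mathcal E_h=A_h+R_h .$$
Then $\mathcal E_0:H^4\to L^2$ is invertible.

The family $R_h:H^3\to L^2$ is locally bounded and strongly continuous in $h$. Since $H^4\subset H^3$ is compact, it is norm continuous as a family $H^4\to L^2$. Thus, for $h$ near $0$, the operator $A_h$ is uniformly elliptic and $\mathcal E_h$ has a uniformly bounded inverse. Since $R_h$ maps $H^{s+3}$ to $H^s$, elliptic regularity shows that $\mathcal E_h$ is also bijective on smooth fields.

**Step 3: tame estimates.** Put $\nu_s=1+\|h\|_{C^{s+r}}$. Fix $r$, and a neighbourhood of $h=0$ on which $\nu_0\le2$, with the following property. For every $s$, all the coefficients above, and the Jacobians of $e^{tZ_i}$ for $|t|\le1$, have $C^s$ norm at most $C_s\nu_s$.

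Interpolation gives $\nu_a\nu_b\le C\nu_{a+b}$. The chain rule and a change of variables therefore give
$$\|R_hz\|_s\le C_s\sum_{j=0}^s\nu_{s-j}\|z\|_{j+3}.$$
Let $\mathcal E_hz=Y$. Apply the basic elliptic estimate for $A_h$ to the derivatives of $z$ of order at most $s$, and commute these derivatives with $A_h$. Together with the last inequality, this yields
$$\|z\|_{s+4}\le C_s\Big(\|Y\|_s+\sum_{j=0}^s\nu_{s+1-j}\|z\|_{j+3}\Big).$$
With $\theta=j/(s+1)<1$, interpolation gives
$$\nu_{s+1-j}\|z\|_{j+3}\le C_s\|z\|_{s+4}^{\theta}\big(\nu_{s+1}\|z\|_3\big)^{1-\theta}.$$
Young's inequality and the bound $\|z\|_3\le C\|Y\|_0$ now give
$$\|z\|_{s+4}\le C_s\big(\|Y\|_s+\nu_{s+1}\|Y\|_0\big).$$
This tame estimate holds on a neighbourhood of $h=0$ independent of $s$. Combined with the resolvent identity, it also shows that $(h,Y)\mapsto\mathcal E_h^{-1}Y$ is continuous. By (T4), this map is smooth tame.

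**Step 4: the right inverse.** Let $D$ be so small that $\chi=1$ and all $b_j=0$ on $D$. Given a variation $\dot\phi$ of $\Phi(h)|_D$, extend the field $(T\Phi(h))^{-1}\dot\phi$ from $D$ to a field $Y$ on $M$, using a fixed tame linear extension operator [Se]. Put
$$w=\chi P_0^*\mathcal E_h^{-1}Y,\qquad \dot h_i=(Z_i^2w_i)\circ\psi_i^{-1}.$$
On $D$, the right side of (2) is then $(P_h+K_h)w=\mathcal E_h\mathcal E_h^{-1}Y=Y$. So the derivative of $h\mapsto\Phi(h)|_D$ has a smooth tame right inverse, and (T4) concludes the proof. ∎

We apply Proposition 1 with $G_i=\gamma_i^*G$ and $X_i=\gamma_i^*\nabla f_i$, where $\gamma_i\in\mathcal G$. Then
$$\phi_i=\gamma_i^{-1}\,e^{-\nabla f_i}\,e^{\nabla(f_i+h_i\circ\gamma_i^{-1})}\,\gamma_i\in\mathcal G.\tag{3}$$

To arrange (ii), take $k=2n-1$ and choose $v_1,\dots,v_k\in T_pM$ such that any $n$ of them are independent. A nonzero covector annihilates at most $n-1$ of them. So (ii) holds for the model data
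$$G_i(p)=c\,v_i\otimes v_i,\qquad X_i(p)=c_iv_i,\qquad c,c_i\ne0 .\tag{4}$$
By compactness of the unit sphere, it also holds for all nearby data.

**Lemma 2.** *Let $g$ be Riemannian, and let $D$ be a sufficiently small closed coordinate ball centred at $p$. Every smooth map $D\to M$ close enough to the inclusion is the restriction of a product of $8n-4$ gradient maps.*

*Proof.* Take the $v_i$ of unit length. Choose $f_i$ with $\nabla f_i(p)$ a nonzero multiple of $v_i$, scaled so that $e^{\nabla f_i}(p)\ne p$.

Let $\gamma_i$ be a gradient map fixing $p$ whose derivative at $p$ is $1$ on $\mathbb Rv_i$ and $\varepsilon^{-1}$ on $v_i^\perp$. It exists because the Hessian at a critical point can be prescribed. As $\varepsilon\to0$, the data at $p$ tend to (4). Condition (i) holds for every $\varepsilon$. Each of the $2n-1$ factors (3) is a product of four gradient maps. ∎

## 4. Proof of Theorem A

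The group $\mathrm{Diff}_0(M)$ is transitive, so the condition is necessary. Assume now that $\mathcal G$ is transitive.

**The closure $\overline{\mathcal G}$ contains all flows.** We argue as in [KMP, AG1]. Let $\mathfrak a$ be the set of compactly supported fields whose flows lie in $\overline{\mathcal G}$ for all times. By the Trotter and commutator product formulas, $\mathfrak a$ is a Lie algebra. It is also $\mathcal G$-invariant. By (1), it contains all $C_c^\infty$-multiples of the fields
$$\gamma_*\big(G(df,df)\nabla f\big),\qquad \gamma\in\mathcal G,\ f\in C_c^\infty(M).$$

At each point, the vectors $G(\xi,\xi)G\xi$ span the image of $G$, because non-null covectors are dense wherever $G\ne0$. By (T3), the displayed fields therefore span every tangent space. A partition of unity shows that $\mathfrak a$ contains all compactly supported fields.

**The hypotheses of Proposition 1 can be met.** Choose $p$ and $f$ with $G(df,df)(p)\ne0$ and $e^{\nabla f}(p)\ne p$. Put $\xi_0=df_p$ and $v=\nabla f(p)$. Then
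$$G(p)=\frac{v\otimes v}{\xi_0(v)}+G',\qquad G'\in S^2(\ker\xi_0).$$
Choose $L_i\in GL^+(T_pM)$ with $L_iv=v_i$ and with $L_i|_{\ker\xi_0}$ very small. (If $n=1$, take $v_1=v$.)

Since $\overline{\mathcal G}$ contains all compactly supported flows, it contains maps $\gamma_i$ fixing $p$ with $T_p\gamma_i=L_i^{-1}$. With $f_i=f$, the resulting data satisfy (i) and are close to (4). Conditions (i) and (ii) are open in the $\gamma_i$, so we may replace the $\gamma_i$ by elements of $\mathcal G$.

Proposition 1 and (3) now give a closed ball $D$ around $p$ such that every map near the inclusion of $D$ is the restriction of an element of $\mathcal G$.

**From restrictions to diffeomorphisms.** Let $U=\operatorname{int}D$ and $\mathcal N=\mathcal G\cap\mathrm{Diff}_0(U)$. This group is nontrivial, since $G(p)\ne0$.

Let $\phi\in\mathrm{Diff}_0(U)$ be close to the identity on $D$, and choose $\gamma\in\mathcal G$ with $\gamma|_D=\phi|_D$. Every $\kappa\in\mathcal N$ is supported in $U$, so
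$$\phi\kappa\phi^{-1}=\gamma\kappa\gamma^{-1}\in\mathcal N.$$
Subdividing isotopies shows that every element of $\mathrm{Diff}_0(U)$ is a product of such $\phi$. Hence $\mathcal N$ is normal in $\mathrm{Diff}_0(U)$, and (T1) gives $\mathcal N=\mathrm{Diff}_0(U)$.

Thus $\mathcal G$ contains $\mathrm{Diff}_0(\gamma U)$ for all $\gamma\in\mathcal G$. The sets $\gamma U$ cover $M$, so (T1) gives $\mathcal G=\mathrm{Diff}_0(M)$. ∎

## 5. Approximation by $2n+5$ flows in Euclidean space

In this section $\mathbb R^n$ has its Euclidean metric. Let $\mathcal T$ be the group of maps $x\mapsto\Lambda x+b$, with $\Lambda$ positive diagonal. Each is the time-one flow of the gradient of a polynomial of degree at most two. So it agrees with a gradient map on any given compact set.

Let $\mathcal B_m$ be the closure in $\mathrm{Diff}(\mathbb R^n)$ of the set of products
$$T_0\gamma_1T_1\cdots\gamma_mT_m,\qquad T_j\in\mathcal T,\quad \gamma_j\text{ gradient maps}.$$
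Then $\mathcal B_m^{-1}=\mathcal B_m$ and $\mathcal B_m\mathcal B_{m'}\subset\mathcal B_{m+m'}$. Every element of $\mathcal B_m$ is a limit of products of $2m+1$ gradient maps.

**Lemma 3.** *Let $E\in\mathrm{Diff}(\mathbb R^n)$ be the identity on a half-space $\{x_i\le-L\}$. Suppose that $W=E_*\partial_i$ is a $C^\infty_{\rm loc}$ limit of fields $\Lambda_j\nabla f_j$, with $\Lambda_j$ positive diagonal matrices and $f_j$ smooth. Then $E\in\mathcal B_1$.*

*Proof.* After cutting off outside larger and larger compact sets, we may assume $f_j\in C_c^\infty$. The field $\Lambda\nabla f$ is the push-forward of $\nabla(f\circ\Lambda^{1/2})$ by $\Lambda^{1/2}$, so its flow lies in $\mathcal B_1$. Since $W$ is complete, passing to the limit gives $e^{sW}\in\mathcal B_1$ for all $s$.

Let $\tau_s=e^{s\partial_i}\in\mathcal T$. The map $e^{sW}\tau_{-s}=E\tau_sE^{-1}\tau_{-s}$ lies in $\mathcal B_1$ and equals $E$ on $\{x_i\le s-L\}$. Let $s\to\infty$. ∎

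A *line map* is an orientation-preserving diffeomorphism of $\mathbb R^n$ that changes only one coordinate.

**Lemma 4.** *Every line map lies in $\mathcal B_1$.*

*Proof.* Suppose the map changes $x_i$. Linear interpolation with the identity is an isotopy of line maps. Cutting off its velocity field shows that, on any compact set, the map agrees with a compactly supported line map $E$.

Write $E_*\partial_i=a\,\partial_i$ and choose $f$ with $\partial_if=a$. Apply Lemma 3 with $f_j=f$, where $\Lambda_j$ has diagonal entry $1$ in position $i$ and $1/j$ in the other positions. ∎

The next lemma is the classical tracking argument by fast oscillations. For a field compactly supported in time, we normalize its flow to be the identity for $t\ll0$.

**Lemma 5.** *Let $\psi_t$ be the flow of a smooth time-dependent field $V_t$ on $\mathbb R^m$, compactly supported in $\mathbb R\times\mathbb R^m$. There are $w\in C_c^\infty(\mathbb R\times\mathbb R^m)$ for which the flow $\eta_t$ of $\nabla_yw(t,y)$ makes $\sup_t\|\eta_t-\psi_t\|_{C^1}$ arbitrarily small.*

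*Proof.* Apply (1) with $f$ a coordinate function, cut off outside the support of $V$. This gives
$$V_t=\sum_{j=1}^{3m}[\nabla a_j,\nabla b_{j,t}],$$
where the functions depend smoothly on $t$ and are supported in a fixed compact set. Let $c_{t,\delta}$ be the product over $j$ of the commutators
$$e^{-\sqrt\delta\,\nabla b_{j,t}}\,e^{-\sqrt\delta\,\nabla a_j}\,e^{\sqrt\delta\,\nabla b_{j,t}}\,e^{\sqrt\delta\,\nabla a_j}.$$
By Taylor's formula, $c_{t,\delta}=\psi_{t+\delta}\psi_t^{-1}+O(\delta^{3/2})$ in $C^1$, uniformly in $t$.

Divide an interval containing the time support of $V$ into steps of length $\delta$. During the step $[t,t+\delta]$, run the $12m$ flows making up $c_{t,\delta}$ in succession, each with a smooth bump function as its speed. This defines $w$.

We have $\psi_{t+\delta}\psi_t^{-1}=\mathrm{id}+O(\delta)$ in $C^2$. Hence the $C^1$ errors $\varepsilon_q$ at the division points satisfy $\varepsilon_0=0$ and
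$$\varepsilon_{q+1}\le(1+C\delta)\varepsilon_q+C\delta^{3/2},$$
as long as $\varepsilon_q\le1$. So all $\varepsilon_q$ are $O(\sqrt\delta)$. Within one step, both flows move by $O(\sqrt\delta)$ in $C^1$. ∎

**Proposition 6.** *Every $\phi\in\mathrm{Diff}_0(\mathbb R^n)$ lies in $\mathcal B_{n+2}$. Hence it is a limit of products of $2n+5$ gradient maps.*

*Proof.* If $n=1$, then $\phi$ is a line map. Let $n\ge2$, write $x=(t,y)\in\mathbb R\times\mathbb R^{n-1}$, and suppose $\operatorname{supp}\phi\subset(-L,L)^n$.

**Straightening the first coordinate.** Let $u=t\circ\phi$. This function has no critical points and equals $t$ outside the cube, so $|\nabla u|$ is bounded above and bounded away from zero. Along each orbit of $\nabla u$, it therefore increases from $-\infty$ to $+\infty$. Each orbit crosses $\{u=-L\}=\{t=-L\}$ exactly once, transversally. Hence
$$\Omega(t,y)=e^{(t+L)\nabla u}(-L,y)$$
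is a diffeomorphism. It is the identity for $t\le-L$, and $\Omega_*\partial_t=\nabla u$. By Lemma 3, $\Omega\in\mathcal B_1$.

The map $S(t,y)=(u(\Omega(t,y)),y)$ is a line map, so $S\in\mathcal B_1$. By construction, $\Psi=\phi\,\Omega\,S^{-1}$ preserves the first coordinate:
$$\Psi(t,y)=(t,\psi_t(y)).$$
Here $\psi_t=\mathrm{id}$ for $t\le-L$, $\psi_t=\psi_L$ for $t\ge L$, and $\psi_t(y)=y$ for $y\notin(-L,L)^{n-1}$.

**Using the first coordinate as time.** By Lemma 5, choose $w$ and $\eta_t$ so that the Jacobian of $\beta_t=\psi_t\eta_t^{-1}$ is everywhere within $1/2$ of the identity, in operator norm. Put $E(t,y)=(t,\eta_t(y))$. Then
$$E_*\partial_t=\partial_t+\nabla_yw=\lim_{j\to\infty}\operatorname{diag}(1/j,1,\dots,1)\,\nabla(jt+w).$$
By Lemma 3, $E\in\mathcal B_1$.

**The remainder.** We use the usual coordinatewise factorization (compare [HRT]). For $0\le j\le n-1$, put
$$F_j(t,y)=\big(t,\beta_t^1(y),\dots,\beta_t^j(y),y_{j+1},\dots,y_{n-1}\big).$$
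For fixed $t$, the Jacobian in $y$ is within $1/2$ of the identity. So $F_j$ is an orientation-preserving diffeomorphism, and each $F_jF_{j-1}^{-1}$ is a line map. Since $F_0=\mathrm{id}$, we get $\Psi E^{-1}=F_{n-1}\in\mathcal B_{n-1}$. Therefore
$$\phi=F_{n-1}\,E\,S\,\Omega^{-1}\in\mathcal B_{n+2}.\qquad∎$$

## 6. Proof of Theorem B(1)

**Lemma 7.** *Every point $p$ of a Riemannian manifold is the centre of a closed coordinate ball $D$ such that each $\phi\in\mathrm{Diff}_0(\operatorname{int}D)$ agrees on $D$ with a product of $10n+3$ gradient maps.*

*Proof.* Use normal coordinates on $\{|x|<3r\}$, with $r$ so small that Lemma 2 applies to $D=\{|x|\le r\}$. By the Gauss lemma, $\nabla(|x|^2/2)=\sum x_a\partial_a$. So for $0<\lambda<1$ there is a gradient map $\delta_\lambda$ equal to $x\mapsto\lambda x$ on $\{|x|\le2r\}$.

By Proposition 6, $\phi^{-1}$ is approximated on $D$ by a product $\omega$ of $2n+5$ Euclidean gradient maps, with potentials $f_j\in C_c^\infty(\mathbb R^n)$. We may assume that $\omega(D)\subset\{|x|<2r\}$.

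For small $\lambda$, the functions $\lambda^2f_j(x/\lambda)$ are supported in the chart. Let $\omega_\lambda$ be the corresponding product of $g$-gradient maps. In the coordinates $z=x/\lambda$, their generating fields are
$$\sum_{a,b}g^{ab}(\lambda z)\,\partial_bf_j(z)\,\partial_a .$$
These converge smoothly to the Euclidean gradients as $\lambda\to0$. Hence $\delta_\lambda^{-1}\omega_\lambda\delta_\lambda\to\omega$ smoothly on $D$.

Since $\phi(D)=D$, we obtain a product $\gamma$ of $2n+7$ gradient maps with $\gamma\phi|_D$ as close to the inclusion as we wish. By Lemma 2, $\gamma\phi$ agrees on $D$ with a product $\gamma'$ of $8n-4$ gradient maps. So $\phi=\gamma^{-1}\gamma'$ on $D$. ∎

Lemma 7 gives no control outside $D$. We remove the error there by taking commutators on two nested balls.

Fix $p$ and take a ball $D_1$ from Lemma 7. Apply the lemma again, in the manifold $\operatorname{int}D_1$, to get a ball $D_2\subset\operatorname{int}D_1$ centred at $p$. For $\alpha,\beta\in\mathrm{Diff}_0(\operatorname{int}D_2)$, there are products $a$ and $b$, each of $10n+3$ gradient maps, with
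$$a=\alpha\text{ on }D_1,\qquad b=\beta\text{ on }D_2,\qquad \operatorname{supp}b\subset\operatorname{int}D_1 .$$
Then $aba^{-1}=\alpha b\alpha^{-1}$ and $b\alpha^{-1}b^{-1}=\beta\alpha^{-1}\beta^{-1}$. So on all of $M$,
$$aba^{-1}b^{-1}=\alpha\beta\alpha^{-1}\beta^{-1}.$$
By (T2), it follows that $\ell\le8(10n+3)$ on $\mathrm{Diff}_0(\operatorname{int}D_2)$.

Now let $\phi\in\mathrm{Diff}_0(B)$, where $B$ is any ball. Identify $B$ with $\mathbb R^n$ and take $p=0$. An isotopy from the identity to $\phi$ is supported in some set $\{|x|\le R\}$. Choose $f\in C_c^\infty(B)$ equal to $-|x|^2$ near this set.

On this set, $|x|^2$ strictly decreases along $\nabla f$ away from $0$. So for large $T$, the map $\gamma=e^{T\nabla f}$ sends the set into $\operatorname{int}D_2$. Then $\gamma\phi\gamma^{-1}\in\mathrm{Diff}_0(\operatorname{int}D_2)$, and
$$\ell(\phi)\le8(10n+3)+2=80n+26 .$$
Applying this to each factor of a fragmentation proves B(1). ∎

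## 7. The lower bounds and Corollary C

### Proof of Theorem B(2)

It suffices to show that $\operatorname{frag}(e^{\nabla f})\le n^2+n+2$.

Call a finite disjoint union of balls a *multiball*. We use two standard facts. A closed $d$-manifold is covered by $d+1$ multiballs, obtained from the handles of each index. A compact subset of a multiball in the connected manifold $M$ lies in a single ball.

**A fragmentation principle.** Let $\tau_1,\dots,\tau_q$ be a partition of unity, each $\tau_j$ supported in a multiball. Let $F:[0,1]\times M\to M$ be smooth, with $F(0,\cdot)=\mathrm{id}$. Suppose that
$$F_\sigma(x)=F(\sigma(x),x)$$
is a local diffeomorphism whenever $\sigma=\sum s_j\tau_j$ with constants $s_j\in[0,1]$. Then $\operatorname{frag}F(1,\cdot)\le q$.

Indeed, each $F_\sigma$ is a covering map homotopic to the identity, hence a diffeomorphism. Put $\sigma_j=\tau_1+\dots+\tau_j$. The isotopy $s\mapsto F_{\sigma_{j-1}}^{-1}F_{\sigma_{j-1}+s\tau_j}$ is supported in $\operatorname{supp}\tau_j$. The product of the endpoints of these $q$ isotopies is $F(1,\cdot)$.

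Taking $F(s,x)=\exp_x(sY(x))$ shows that $\operatorname{frag}\le n+1$ on a $C^1$-neighbourhood of the identity. We may perturb $f$ to a Morse function and then apply (T5). It therefore remains to prove $\operatorname{frag}(e^X)\le n^2+1$ for $X$ and $\mu$ as in (T5).

**A cover adapted to the flow.** Every nonconstant orbit of $X$ crosses one of the $n$ regular levels $\{\mu=j-\frac12\}$, $1\le j\le n$. It crosses each level at most once, transversally. Cover each level by $n$ multiballs of dimension $n-1$, and saturate these by the flow. This covers the complement of the zeros of $X$ by $n^2$ flow-invariant multiballs.

Let $O$ be a multiball containing the zeros of $X$. Let $O'$ be a neighbourhood of the zeros with $e^{-sX}(O')\subset O$ for $0\le s\le2$. Take a partition of unity $(\rho_j)$ subordinate to $O'$ and the $n^2$ invariant multiballs, and average it:
$$\tau_j=\frac12\int_0^2\rho_j\circ e^{sX}\,ds .$$
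These $n^2+1$ functions form a partition of unity, and each is supported in a multiball.

For $\sigma=\sum s_j\tau_j$ and $\rho=\sum s_j\rho_j$, we have
$$|X\sigma|=\tfrac12|\rho\circ e^{2X}-\rho|\le\tfrac12 .$$
Take $F(s,x)=e^{sX}(x)$. The derivative of $F_\sigma$ at $x$ is $T_xe^{\sigma(x)X}\circ(I+X\otimes d\sigma)$. It is invertible because $1+X\sigma>0$. The principle gives $\operatorname{frag}(e^X)\le n^2+1$. ∎

### Proof of Theorem B(3)

We count jets, as in Hilbert's argument on superpositions of functions. Let $k$ be the largest integer with $2k<n$.

Consider a gradient map $\gamma=e^{\nabla f}$. On an open dense set of points $x$, either $\gamma$ is the identity near $x$, or $\nabla f(x)\ne0$. In the second case, use charts from a fixed countable atlas, and choose a coordinate hyperplane $\Sigma$ through $x$ transverse to $\nabla f(x)$. The relation
$$\gamma(e^{t\nabla f}(y))=e^{t\nabla f}(\gamma(y)),\qquad y\in\Sigma,$$
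expresses $j^r\gamma(x)$ as a smooth function of
$$j^{r+1}f(x),\qquad j^{r+1}f(\gamma(x)),\qquad j^r(\gamma|_\Sigma)(x).$$
These data, including the base points, involve $2r^n/n!+O(r^{n-1})$ parameters.

Composition of jets is smooth. So there is a set $\mathcal J_r\subset J^r(M,M)$ with two properties:

* It is a countable union of smooth images of manifolds of dimension at most $2k\,r^n/n!+O(r^{n-1})$.
* Every product of $k$ gradient maps has its $r$-jet in $\mathcal J_r$ on an open dense set.

The polynomial maps $\mathbb R^n\to\mathbb R^n$ of degree at most $r$ form a space of dimension $n\binom{n+r}{n}$. For large $r$, this exceeds the dimension bound above.

Identify $B$ with $\mathbb R^n$. Each $r$-jet with source and target in $B$ determines a unique such polynomial map, smoothly. Hence almost every such polynomial map $q$ has no $r$-jet in $\mathcal J_r$.

Choose such a $q$ close to the identity. Put $\phi=\mathrm{id}+\chi\,(q-\mathrm{id})$, where $\chi$ is a fixed cutoff equal to $1$ on an open set. Then $\phi\in\mathrm{Diff}_0(B)$ is not a product of $k$ gradient maps. The identity is a gradient map, so $\ell(\phi)\ge k+1\ge n/2$. ∎

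### Proof of Corollary C

The lower bound is B(3). On $\mathbb R^n$ we have $\operatorname{frag}\le1$.

On $S^n$ with $n\ge2$, we have $\operatorname{frag}\le2$, by the following standard argument. Given an isotopy $\phi_t$, the path $\phi_t(p)$ misses some point $q$. Cutting off the velocity field gives an isotopy $\alpha_t$ that is compactly supported in $S^n\setminus\{q\}$ and equals $\phi_t$ near $p$. Then $\alpha_t^{-1}\phi_t$ is compactly supported in $S^n\setminus\{p\}$.

Now let $M$ be closed, and let $\psi\in\mathrm{Diff}_0(M)$ be nontrivial. If $n$ is odd, every element of $\mathrm{Diff}_0(M)$ is a product of at most $16n+28$ conjugates of $\psi^{\pm1}$ [Ts1]. If $n\ge6$ is even, a bounded number of conjugates suffices [Ts2]. Taking $\psi\in\mathrm{Diff}_0(B)$ bounds $\operatorname{frag}$. In all these cases, B(1) gives the stated bound.

On a closed orientable surface of positive genus, $\operatorname{frag}$ is unbounded [BHW]. By B(2), so is $\ell$. ∎

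## 8. Proof of Theorem D

We refine the elliptic method of [KMP]. Let $S_f$ be the Hessian of $f$, viewed as an endomorphism of $TM$. Then
$$[\nabla f,\nabla h]=\nabla\big(g(\nabla f,\nabla h)\big)-2S_f\nabla h.\tag{5}$$

Put $k=3n-2$. Let $\mathcal F$ be a finite-dimensional space of functions realizing every $2$-jet at every point. For $0\ne v\in T_xM$, the map $f\mapsto S_fv$ from $\mathcal F$ to $T_xM$ is onto.

Consider the condition that $S_{f_1}v,\dots,S_{f_k}v$ fail to span $T_xM/\mathbb Rv$. It defines a finite union of submanifolds of $\mathbb P(TM)\times\mathcal F^k$, of codimension at least $k-n+2=2n$. Since $\dim\mathbb P(TM)=2n-1$, its projection to $\mathcal F^k$ has measure zero. Choose $(f_1,\dots,f_k)$ outside this projection. Then
$$L(h_0,\dots,h_k)=\nabla h_0+\sum_{i=1}^kS_{f_i}\nabla h_i$$
has surjective principal symbol.

With respect to an auxiliary Riemannian metric, $LL^*$ is elliptic and self-adjoint. So the image of $L$ on smooth functions consists of the smooth fields $L^2$-orthogonal to $C=\ker L^*$. Here $C$ is a space of smooth fields, of finite dimension $d$.

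One further function removes this cokernel. There is a finite set of points on which no nonzero element of $C$ vanishes identically, and this property persists when the points are moved slightly. So there are disjoint open sets $O_1,\dots,O_d$ such that no nonzero element of $C$ vanishes identically on any $O_j$.

Given $0\ne W\in C$ and $j$, identity (1) provides $a_j,b_j\in C_c^\infty(O_j)$ with
$$\langle W,[\nabla a_j,\nabla b_j]\rangle_{L^2}\ne0.$$
Make these choices successively for $j=1,\dots,d$, each time taking $W$ orthogonal to the brackets already chosen. The orthogonal projections of the $d$ brackets then span $C$.

Put $f_{k+1}=\sum_ja_j$. Since the $O_j$ are disjoint, $[\nabla f_{k+1},\nabla b_j]=[\nabla a_j,\nabla b_j]$. By (5), the fields of the form stated in Theorem D make up a linear space containing both the image of $L$ and these $d$ brackets. This space therefore contains every smooth vector field. ∎
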